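# A short proof that a continuous colouring rule can be paradoxical

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main result announced by Simon and Tomkowicz is that some upper semicontinuous, convex-valued colouring rule has solutions, but no solution, even an approximate one, that is measurable for an invariant finitely additive extension of the measure. We give a short proof, with an interval of colours and a rule given by a continuous function. Our rule is new, and a new rule is necessary: an appendix shows that the two examples proposed earlier have measurable solutions.

## 1. Statement and background

Let $X$ be a compact metric space with a Borel probability measure $m$. Let $g_1,\dots,g_k$ be measure preserving maps, called *descendants*, with $g_ix\ne x$ almost everywhere. Let $C$ be a compact convex subset of a Euclidean space. A *probabilistic colouring rule* is an upper semicontinuous correspondence $F$ from $X\times C^k$ to $C$ with nonempty compact convex values. A *solution* is a map $c:X\to C$ such that
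$$c(x)\in F(x,c(g_1x),\dots,c(g_kx))\quad\text{for $m$-almost every }x.$$

An *invariant extension* is a finitely additive extension $\mu$ of $m$ to an algebra $\mathcal A$ such that $g_i^{-1}A\in\mathcal A$ and $\mu(g_i^{-1}A)=\mu(A)$ for all $A\in\mathcal A$ and all $i$. A bounded function is *$\mu$-measurable* if it is a uniform limit of $\mathcal A$-simple functions. This holds in particular if its preimages of Borel sets lie in $\mathcal A$. A rule is *paradoxical* if it has a solution, but no solution is measurable for any invariant extension.

**Theorem A.** *There are a Cantor probability space $(X,m)$, continuous descendants $g_1,\dots,g_k$, a continuous function $F:X\times[-1,1]^k\to[-1,1]$ and $\varepsilon>0$ with the following properties. For $c:X\to[-1,1]$, write $\hat c(x)=F(x,c(g_1x),\dots,c(g_kx))$.*

1. *Some $c$ satisfies $c=\hat c$ everywhere.*
2. *For every invariant extension $\mu$ and every $\mu$-measurable $c$, we have $\int|c-\hat c|\,d\mu>\varepsilon$.*

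*The same holds on the convex space $X=[0,1]$, with a suitable $m$.*

### Earlier work

Simon and Tomkowicz asked in [10] whether a probabilistic rule can be paradoxical. Their example in [9] excludes Borel approximate solutions only. In [11] they announced a positive answer, together with stability under approximation and a version for continuous functions. Their argument uses eigenvalue estimates, an independence lemma and matrix calculations over $\mathbb Q(\sqrt7)$, followed by a separate perturbation argument. Batu, Simon and Tomkowicz [1] proposed a rule for a free group action, with a computer-assisted argument. I know of no other proof.

### What is new

Theorem A gives the existence, stability and continuity assertions of [11] at once. Section 4 adds their optimisation form. The proof consists of a decoding lemma, a three-case check that a map has no fixed point, and a variance estimate. Apart from compactness, its only external input is the Schauder–Tychonoff theorem.

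Theorem 1 of [11], read literally as a statement about the particular rule defined there, is false. So is Theorem 1 of [1]. (I refer to the arXiv versions of both papers.)

**Proposition B.** *The rule $F$ of [11] and the rule $\mathbf Q$ of [1] each have a solution that is measurable for a countably additive invariant extension.*

This is proved in the appendix and is not used for Theorem A. Our rule has many descendants, and they need not be invertible. We make no claim about existence for group actions, or about the application to Bayesian games in [11].

### Idea and credits

We construct a map $\Phi$ on functions which is defined by averages and has no fixed point. The rule replaces each average by an average over a finite sample. The sampled map is continuous for pointwise convergence, so it does have a fixed point. A measurable fixed point would obey the law of large numbers, and so would produce a fixed point of $\Phi$.

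Removing a fixed point by pushing it along a ray is an idea from [3, 7]; see also [5]. Rubinstein [12] combined such paths with error-correcting codes. Lemma 1 adapts the self-correction argument of Blum, Luby and Rubinfeld [4] and the folded long-code test of Bellare, Goldreich and Sudan [2]. Lemma 3 is the usual variance estimate for exchangeable variables.

## 2. A map without fixed points

Let $K=\{0,1\}^{\mathbb N}$, with coordinatewise addition and multiplication mod 2 and the uniform product measure. We also view its elements as subsets of $\mathbb N=\{0,1,\dots\}$. Let $P_0$ and $P_1$ be the sets of even and odd numbers, and let $o=(1,0,0,\dots)$. Define ring endomorphisms
$$\sigma a=(a_1,a_2,\dots),\qquad \tau a=(a_0,a_0,a_1,\dots).$$
Write $[x]$ and $[x]_+$ for the points of $[-1,1]$ and $[0,1]$, respectively, nearest to a real number $x$.

### Averages

A *tower* consists of finite subrings $R_1\subset R_2\subset\cdots$ of $K$ and nonempty finite multisets $L_1,L_2,\dots$ in $K$ such that:

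- $R_1$ contains $o$ and the four residue classes mod 4;
- $R_{N+1}$ contains $\sigma R_N$, $\tau R_N$ and $L_N$;
- $L_N+a=L_N$ for all $a\in R_N$.

Fix a tower, and put $R=\bigcup R_N$ and $V_N=L_N\times L_{N+1}\times L_{N+2}$. For a bounded function of $v=(s,t,u)\in R^3$, let $\mathbb E$ be the limit of its averages over $V_N$ along a fixed free ultrafilter. Probabilities in this section refer to $\mathbb E$.

The variables $s,t,u$ are independent. Moreover, $\mathbb E$ is invariant under
$$(s,t,u)\mapsto(s+a,\ t+b,\ u+p(s,t))\tag{1}$$
for $a,b\in R$ and any polynomial $p$ over $R$, since this map permutes $V_N$ for large $N$.

### Codewords

Let $Z$ be the set of functions $z=(-1)^\zeta$, where $\zeta:R\to\mathbb F_2$ is a nonzero ring homomorphism. These functions are orthonormal: if $z(a)\ne z'(a)$, translating $u$ by $a$ shows that $\mathbb E\,z(u)z'(u)=0$. Each $z$ equals $-1$ on exactly one of the four residue classes. This defines the *residue* and the *parity* of $z$.

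Put $e(a)=(-1)^{a_0}$. Since $ao=a_0o$, this is the only $z\in Z$ with $z(o)=-1$. For functions $f$ on $R$, define forward and backward shifts by $Tf=f\circ\sigma$ and $Bf=f\circ\tau$. We have $\sigma\tau a=a$, $\sigma o=0$ and $\tau\sigma a+a\in\{0,o\}$. It follows that

> $T$ is a bijection from $Z$ onto $Z\setminus\{e\}$, with inverse $B$. It raises residues by one. Also $Be=e$.

**Lemma 1 (decoding).** *Let $P\in\{P_0,P_1\}$, and let $\varphi:R\to[-1,1]$ satisfy $\varphi(x+P)=-\varphi(x)$. Put*
$$\delta=1-\mathbb E\,\varphi(u)\varphi(u+st)\max(\varphi(s),\varphi(t)),\qquad D(a)=\big[\,2\,\mathbb E\,\varphi(u)\varphi(u+aP)\,\big].$$
*If $\delta<1/25$, then $D\in Z$ and $D(P)=-1$.*

*Proof.* Write $\varphi=(-1)^\gamma|\varphi|$ with $\gamma:R\to\mathbb F_2$. Choose $\gamma$ at the zeros of $\varphi$ so that $\gamma(x+P)=\gamma(x)+1$ everywhere. Put $\Delta_a(x)=\gamma(x+a)+\gamma(x)$. Then $\Delta_P\equiv1$ and
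$$\Delta_{a+b}(x)=\Delta_a(x+b)+\Delta_b(x).\tag{2}$$

Whenever the product in the definition of $\delta$ is positive, $\Delta_{st}(u)=\gamma(s)\gamma(t)$. So this identity fails with probability at most $\delta$. The four products $(s+a)(t+b)$, $(s+a)t$, $s(t+b)$ and $st$ sum to $ab$. Applying the identity to each, and using (1) and (2), gives
$$\Delta_{ab}(u)=\Delta_a(s)\Delta_b(t)\quad\text{except with probability at most }4\delta.\tag{3}$$

Take $b=P$. Since $s$ and $u$ are independent, there is a unique constant $\zeta(a)\in\mathbb F_2$ with
$$\Pr\big(\Delta_{aP}(u)\ne\zeta(a)\big)\le4\delta.$$
Clearly $\zeta(aP)=\zeta(a)$ and $\zeta(P)=1$. By (3) for the pairs $(a,P)$ and $(P,a)$, each of $\Delta_a(s)$ and $\Delta_a(t)$ differs from $\zeta(a)$ with probability at most $8\delta$.

Now (2) gives $\zeta(a+b)=\zeta(a)+\zeta(b)$, because $12\delta<1$. Likewise (3) for the pair $(aP,b)$ gives $\zeta(ab)=\zeta(a)\zeta(b)$, because $(4+4+8+8)\delta<1$.

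Finally, $\mathbb E|\varphi(u)|\ge1-\delta$. Hence $\mathbb E\,\varphi(u)\varphi(u+aP)$ is within $2\delta+8\delta<1/2$ of $(-1)^{\zeta(a)}$, and $D=(-1)^\zeta$. ∎

### The map

Given $f:R\to[-1,1]$ and $i\in\{0,1\}$, put
$$w=f+Tf,\qquad w_i(x)=\tfrac12\big(w(x)-w(x+P_i)\big),\qquad \varphi_i=[2w_i].$$
Let $\delta_i$ and $D_i$ be the quantities of Lemma 1 for $\varphi_i$ and $P_i$. Put
$$\rho_i=[1-25\delta_i]_+\cdot\big[16\,\mathbb E\,w_i(u)^2-8\big]_+,\qquad r=\rho_0+\rho_1.$$
If $r>0$, let $d=(\rho_0D_0+\rho_1D_1)/r$. Define $\Phi(f)$ by the following table, interpolating linearly in $r$.

| $r$ | $0$ | $1/4$ | $1/2$ | $3/4$ | $\ge1$ |
|---|---|---|---|---|---|
| $\Phi(f)$ | $e$ | $B^2d$ | $Bd$ | $d$ | $Td$ |

**Lemma 2.** *$\Phi$ has no fixed point.*

*Proof.* Suppose $f=\Phi(f)$. By Lemma 1, $f=\sum\alpha(z)z$ for a finitely supported probability measure $\alpha$ on $Z$, which is unique by orthonormality. Call $\{z,Bz\}$ the *edge* of $z$, and put $\beta(z)=\alpha(\{z,Bz\})$.

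Then $w=\sum\beta(z)z$, and $w_i$ is the part of this sum with parity $i$. Each $w_i$ is a convex combination, because $z$ and $Tz$ have opposite parities. We note two facts.

**(a)** *If some $\beta(z)\ge3/4$, then $r\ge1$.* Let $i$ be the parity of $z$. Then $w_iz\ge1/2$ everywhere, so $\varphi_i=z$ and $\delta_i=0$. Also $\mathbb E\,w_i(u)^2\ge9/16$. Hence $\rho_i=1$.

**(b)** *If $\rho_i>0$, then $\beta(D_i)>1/2$.* The squares of the coefficients of $w_i$ sum to more than $1/2$, so some $z$ of parity $i$ has $\beta(z)>1/2$. Then $\varphi_i$ has the sign of $z$ everywhere, so $D_iz\ge0$. As $D_i\in Z$, we get $D_i=z$.

If both $\rho_i$ are positive, (b) shows that the edges of $D_0$ and $D_1$ meet. These two codewords are distinct, so one is the image of the other under $B$. Thus, whenever $r>0$, the combination $d$ is supported in one edge. The same is then true of $Bd$ and of $Td$.

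*Case $r\ge1$.* The support of $d$ has the form $\{z\}$ or $\{z,Tz\}$. So $f=Td$ is supported in $\{Tz,T^2z\}$. By residues, this set misses $\{z,Bz\}$. Hence $\beta(z)=0$, contradicting (b).

*Case $1/4\le r<1$.* Here $f=\lambda d'+(1-\lambda)Bd'$, where $d'=pz+(1-p)Bz$ for some $z\in Z$ and $\lambda,p\in[0,1]$. The outer weights are $\lambda p$ on $z$ and $(1-\lambda)(1-p)$ on $B^2z$. Their product is at most $1/16$, so one of them is at most $1/4$. The remaining mass lies on one edge, contradicting (a).

*Case $r<1/4$.* It suffices to show that $f=e$, since this contradicts (a). This is clear if $r=0$. Otherwise the support of $d$ has the form $\{z\}$ or $\{z,Bz\}$, and $f$ is supported in $\{e,B^2z,B^3z\}$. By (b), this set meets $\{z,Bz\}$. By residues, that is possible only if $Bz=e$. Then $f=e$. ∎

### The form of the map

The value $\Phi(f)(a)$ is computed from $a_0$ and twelve averages. For each $i$, two of them define $\rho_i$, and four define $D_i(a')$ for $a'\in\{\sigma a,a,\tau a,\tau^2a\}$. Collecting the integrands into a vector $Q$, we have
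$$\Phi(f)(a)=H\big(a_0,\mathbb E\,Q(f;a,v)\big),\qquad Q(f;a,v)=h\big(f(\ell_1(a,v)),\dots,f(\ell_q(a,v))\big).\tag{4}$$
The maps $H$, $h$ and $\ell_j$ do not depend on the tower. We need two properties of them.

- The maps $h$ and $H$ are bounded and Lipschitz, and $H$ takes values in $[-1,1]$. The division by $r$ is harmless, because it cancels when $r\le1/4$.
- Each $\ell_j:K\times K^3\to K$ is continuous. For every fixed $a$, the point $\ell_j(a,v)$ is uniformly distributed when $v$ is. Indeed, it has the form $x$, $x+P_i$, $\sigma x$ or $\sigma(x+P_i)$, where $x$ is one of $s$, $t$, $u$, $u+st$, $u+a'P_i$.

## 3. Proof of Theorem A

### The rule

Let $X=K\times K$ with the uniform measure $m$. For a colouring $c$, write $c_y=c(\cdot,y)$. By splitting its digits, regard $y\in K$ as a sequence of independent uniform pairs $(v_j,y_j)\in K^3\times K$. For an integer $n$ to be chosen below, define
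$$\hat c(a,y)=H\Big(a_0,\ \frac1n\sum_{j=1}^nQ(c_{y_j};a,v_j)\Big).\tag{5}$$
This is a continuous rule with descendants $(a,y)\mapsto(\ell_i(a,v_j),y_j)$. They preserve $m$, and their sets of fixed points are null.

The map $c\mapsto\hat c$ is continuous on the compact convex set $[-1,1]^X$ with the product topology. By the Schauder–Tychonoff theorem it has a fixed point. This proves part 1.

### Additional descendants

Call a continuous map $X\to K^p$ *uniform* if it carries $m$ to the uniform measure. For $p\geq1$, rearranging digits identifies $K^p$ with $X$, so a uniform map is a measure preserving self-map of $X$.

Once the constants are fixed, the proof below uses the invariance of $\mu$ under finitely many uniform maps. They depend on neither $c$ nor $\mu$. **We add these maps to the list of descendants.** Section 4 shows that the rule can be made to depend on their colours.

We can keep the condition $gx\ne x$ almost everywhere. Given an added map $g$, choose $x^*\ne0$ with $m\{x:gx+x=x^*\}=0$; all but countably many choices work. Replace $g$ by the two maps $x\mapsto gx+x^*$ and $x\mapsto x+x^*$, whose composition is $g$.

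Now let $\mu$ be an invariant extension, and write $\|\cdot\|=\int|\cdot|\,d\mu$. Suppose that $c$ is $\mu$-measurable and $\|c-\hat c\|\le\varepsilon$. Implied constants below depend only on $h$ and $H$.

**Lemma 3 (sampling).** *Let $\theta:X\to K^p$ be uniform, and let $a$ be a continuous $K$-valued function of $\theta$. Let $\omega_i=(v_i,y_i):X\to K^4$, for $i\in I\sqcup I'$, be finitely many maps such that each $(\theta,\omega_i)$ is uniform. Suppose that in each of $I\times I$, $I\times I'$ and $I'\times I'$, the map $(\theta,\omega_i,\omega_j)$ is uniform for all but a fraction at most $\eta$ of the pairs. Then, with $Q_i=Q(c_{y_i};a,v_i)$,*
$$\big\|\operatorname{avg}_{I}Q_i-\operatorname{avg}_{I'}Q_i\big\|=O(\sqrt\eta).$$

*Proof.* Regard
$$\Psi(\theta,v,y,v',y')=\big\langle Q(c_y;a,v),\,Q(c_{y'};a,v')\big\rangle$$
as a function on $K^{p+8}\cong X$. It is a continuous function of finitely many $c\circ g$ with $g$ uniform, so it is $\mu$-measurable. The same holds for each $Q_i$.

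Put $\kappa=\int\Psi\,d\mu$. Whenever $(\theta,\omega_i,\omega_j)$ is uniform, invariance gives $\int\langle Q_i,Q_j\rangle\,d\mu=\kappa$. So the squared difference of the two averages has integral $\kappa-2\kappa+\kappa+O(\eta)$. Apply the Cauchy–Schwarz inequality. ∎

If $(a,y,y'):X\to K^3$ is uniform, then (5) and Lemma 3 give $\|\hat c(a,y')-\hat c(a,y)\|=O(n^{-1/2})$. By invariance, $\|c(a,y')-\hat c(a,y')\|\le\varepsilon$. Hence
$$\|c(a,y')-\hat c(a,y)\|=O(\varepsilon+n^{-1/2}).\tag{6}$$

### A random tower

Splitting the digits of $x\in X$ gives infinitely many independent uniform maps $X\to K$, which we call *variables*. Keep infinitely many of them in reserve.

We define finite rings $R_N$ of maps $X\to K$. Let $R_1$ be generated by the constants required in a tower. Given $R_N$, choose a finite set $J_N$ of new variables, with $|J_N|$ increasing in $N$, and put
$$L_N=\{\xi+a:\ \xi\in J_N,\ a\in R_N\}.$$
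Call $\xi$ the *leading variable* of $\xi+a$. Let $R_{N+1}$ be generated by $R_N$, $\sigma R_N$, $\tau R_N$ and $L_N$. It is finite, being a finitely generated Boolean ring. Evaluation at any $x\in X$ gives a tower in the sense of Section 2.

Fix $N$ and $a\in R_N$. Then $a$ is a function of the list $\theta$ of variables in $J_1,\dots,J_{N-1}$. For $v\in V_N$, the map $(\theta,v)$ is uniform. So is $(\theta,v,v')$ if the six leading variables of $v,v'\in V_N$ are distinct. To see this, reveal $J_N,J_{N+1},J_{N+2}$ in turn: each entry is a new variable plus a function of earlier ones. The leading variables are distinct for all but a fraction at most $3/|J_N|$ of the pairs.

Take distinct reserved variables $y$ and $y^v$ for $v\in V_N$, using the same $y$ for all $N$ and $a$. By (5) and Lemma 3,
$$\Big\|\hat c(a,y)-H\big(a_0,\operatorname{avg}_{v\in V_N}Q(c_{y^v};a,v)\big)\Big\|=O\big(n^{-1/2}+|J_N|^{-1/2}\big).$$
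Each map $(\ell_i(a,v),y,y^v)$ is uniform, so (6) allows us to replace every $c_{y^v}$ by $\hat c_y$. Define
$$\operatorname{err}_{N,a}(f)=\Big|f(a)-H\big(a_0,\operatorname{avg}_{v\in V_N}Q(f;a,v)\big)\Big|.$$
We have shown that, for a constant $\Lambda$ depending only on $h$ and $H$,
$$\|\operatorname{err}_{N,a}(\hat c_y)\|\le\Lambda\big(\varepsilon+n^{-1/2}+|J_N|^{-1/2}\big).\tag{7}$$

### Choice of constants

First choose the sets $J_N$ successively, so large that
$$\Lambda\sum_N N|R_N|\,|J_N|^{-1/2}\le\tfrac14.$$

Let $A_M$ be the set of $x\in X$ for which some $f:K\to[-1,1]$ satisfies, at $x$,
$$\operatorname{err}_{N,a}(f)\le1/N\qquad\text{for all }N\le M\text{ and }a\in R_N.$$
This system involves the values of $f$ at finitely many points, each a continuous function of $x$. Its solvability depends only on which of these points coincide and on their zeroth digits. So $A_M$ is Borel.

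The sets $A_M$ decrease, and their intersection is empty. Indeed, for $x$ in the intersection, compactness of $[-1,1]^K$ gives a single $f$ satisfying all the inequalities. Letting $N\to\infty$ and using (4), we obtain a fixed point of $\Phi$ for the tower at $x$. This contradicts Lemma 2.

Since $m$ is countably additive, we can fix $M$ with $m(A_M)<1/2$. Then fix $n$ and $\varepsilon>0$ with
$$\Lambda(\varepsilon+n^{-1/2})\sum_{N\le M}N|R_N|\le\tfrac14.$$
None of these choices depends on $c$ or $\mu$. We use (7) only for $N\le M$, so only finitely many descendants are added.

### The contradiction

Put
$$W=\sum_{N\le M}\ \sum_{a\in R_N}N\operatorname{err}_{N,a}(\hat c_y).$$
By (7), $\int W\,d\mu\le1/2$. On the other hand, $W>1$ outside $A_M$. Since $\mu$ extends $m$, this gives $\int W\,d\mu\ge1-m(A_M)>1/2$. This contradiction proves part 2.

Finally, identify $X$ with the middle-thirds Cantor set. Extend the $g_i$, and $F$ in its first argument, linearly across the gaps. Part 1 holds on $[0,1]$ by the same fixed point theorem. Part 2 follows by restriction, since every extension of $m$ gives the Cantor set measure one. ∎

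## 4. Stability and optimisation

Every continuous function $F'$ into $[-1,1]$ that is uniformly within $\varepsilon/2$ of $F$ satisfies Theorem A with $\varepsilon/2$. For example, we may mix into $F$ a small multiple of the mean colour of the added descendants. Since $F$ is uniformly continuous, part 2 also excludes measurable colourings that stay sufficiently close to the graph of $F$.

In [11], each point chooses its colour to maximise a continuous objective that is affine in that colour. A colouring is *$\gamma$-stable* if the expected gain available from individual deviations is at most $\gamma$.

**Corollary.** *There is a rule of this form that has a solution, but has no $\varepsilon/4$-stable colouring measurable for an invariant extension.*

*Proof.* Use $X\times\{0,1\}$, with equal weights on the two copies. The descendants are $(x,i)\mapsto(x,1-i)$ and $(x,i)\mapsto(g_jx,1-i)$. Let $p(x),q(x)\in[-1,1]$ be the colours of $(x,0)$ and $(x,1)$, and put $d=\hat p-p$. The point $(x,0)$ maximises $pq$, and $(x,1)$ maximises $qd$. A solution is given by $p=\hat p$ and $q=0$.

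The available gains are $|q|-pq$ and $|d|-qd$. We claim that their sum is at least $|d|/2$. By symmetry assume $d\ge0$, so that $1-p\ge d$. If $q\ge1/2$, the first gain is at least $d/2$. Otherwise the second is.

An invariant extension, restricted to $X\times\{0\}$ and doubled, is an invariant extension on $X$. So Theorem A shows that the expected gain exceeds $\varepsilon/4$. ∎

## Appendix. Proof of Proposition B

We use two published results.

- **Kakutani–Fan–Glicksberg.** A correspondence from a nonempty compact convex subset of a Hausdorff locally convex space to itself, with closed graph and nonempty convex values, has a fixed point.
- **Mycielski [8].** Let $S$ be a null Borel subset of the square of an atomless standard probability space. Then there is a set of cardinality $\mathfrak c=2^{\aleph_0}$ in which no two distinct points form a pair in $S$.

Let a countable monoid $G$ act on $(X,m)$ on the right by continuous measure preserving maps. Assume that every fibre $\{x:xg=y\}$ is null. Assume also that almost every $x$ is *free*, meaning that the points $xg$ are distinct. The shift actions in [11] and [1] have these properties.

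Consider a probabilistic rule with descendants $g_i\in G$, where we now allow the identity. Let $G$ act on $X\times C^G$ by $(x,\omega)g=(xg,\omega(g\,\cdot))$. A *random solution* is an invariant Borel probability measure $\nu$ on $X\times C^G$, with first marginal $m$, that is carried by the closed set
$$\{(x,\omega):\ \omega(1)\in F(x,\omega(g_1),\dots,\omega(g_k))\}.$$
The next lemma uses the thick-graph method of Kodaira and Kakutani [6].

**Lemma 4.** *If a random solution exists, then some solution is measurable for a countably additive $G$-invariant extension of $m$.*

*Proof.* Let $\Omega$ be the Borel set of pairs $(x,\omega)$ such that $x$ is free and every $(x,\omega)g$ lies in the closed set above. Then $\nu(\Omega)=1$. List the compact subsets of $\Omega$ of positive measure as $\Omega_\alpha$, for $\alpha<\mathfrak c$.

We recursively choose $(x_\alpha,\omega_\alpha)\in\Omega_\alpha$ with the sets $x_\alpha G$ pairwise disjoint. To see that this is possible, note that the relation $xG\cap x'G\ne\emptyset$ is null, by Fubini's theorem. The projection of $\Omega_\alpha$ to $X$ has positive measure. By Mycielski's theorem it contains $\mathfrak c$ points $x$ with pairwise disjoint sets $xG$. Fewer than $\mathfrak c$ points have been used so far, so one of these sets avoids them all.

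Put $c(x_\alpha g)=\omega_\alpha(g)$. The rule then holds on $U=\bigcup x_\alpha G$, which is closed under descendants. The Kakutani–Fan–Glicksberg theorem, applied on $C^{X\setminus U}$, extends $c$ to a solution on all of $X$.

The map $\iota(x)=(x,(c(xg))_{g\in G})$ is equivariant, and its image meets every Borel set of positive $\nu$-measure. Hence $\mu(\iota^{-1}A)=\nu(A)$, for Borel $A$, is a well-defined countably additive invariant measure. It extends $m$ and makes $c$ measurable. ∎

It remains to find random solutions of the two rules.

**The rule of [11].** Here $G=\langle T_1,T_2\mid T_1^3T_2=T_2T_1^3\rangle$ and $X=\{0,1\}^G$, and the rule colours $X\times\{a,b,c\}$ by points of a triangle. Regard the three colours above $x$ as a single colour of $x$, with descendants $1,T_1,T_2$.

Under this rule, vertex colours at $(xT_1,a)$ and $(xT_2,a)$ are copied to $(x,b)$ and $(x,c)$. Together with one digit of $x$, they then determine a vertex colour at $(x,a)$. Starting from a constant vertex colouring $f_0$, we therefore obtain Borel colourings $f_n$ such that $f_n(x)$ obeys the rule when $xT_1$ and $xT_2$ are coloured by $f_{n-1}$. Put $f_j=f_0$ for $j<0$.

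The defining relation preserves length, so word length $|g|$ is additive on $G$. Let $\nu_n$ be the law under $m$ of
$$\big(x,\ (f_{n-|g|}(xg))_{g\in G}\big).$$
For $n\ge1$, this measure is carried by the required closed set, and both $T_1$ and $T_2$ send it to $\nu_{n-1}$. So any weak limit point of $(\nu_1+\dots+\nu_n)/n$ is a random solution. Apply Lemma 4, and take the product of $\mu$ with the uniform measure on $\{a,b,c\}$. This product is also invariant under the permutations of $a,b,c$.

**The rule of [1].** Here $G$ is a free group of rank five and $X=\{-1,1\}^G$. The argument applies to every probabilistic rule for this action.

Choose decreasing normal subgroups $G_n$ of finite index with trivial intersection. The $G_n$-periodic points form a finite invariant set $X_n\subset X$, and the uniform measures on the $X_n$ converge weakly to $m$. By Kakutani's theorem, some $f_n:X_n\to C$ obeys the rule throughout $X_n$. For uniform $x\in X_n$, the law of $(x,(f_n(xg))_{g\in G})$ is invariant and is carried by the required closed set. Any weak limit point of these laws is a random solution, and Lemma 4 applies. ∎
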